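\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Cotor}{\mathrm{Cotor}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hq}{/\!\!/}
\newcommand{\lra}{\longrightarrow}

\title[Stability of slope $2/3$ for framed and $r$-Spin surfaces]{The optimal slope of homological stability for moduli spaces of framed and $r$-Spin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the integral homology of the moduli spaces of framed and $r$-Spin surfaces of genus $g$ is stable in degrees $3* \leq 2g-6$. If $r$ is odd, or $2$ is inverted, it is stable in degrees $3* \leq 2g-4$. We show that the slope $2/3$ is optimal for every $r$, and also for framings.

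The best integral slopes known before were $1/2$ for $r=2$ and $1/3$ in the other cases. For $r=2$ our result decides a dichotomy left open by Sierra.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Harer \cite{Harer} showed that the homology of the mapping class group of a surface of genus $g$ is independent of the surface in a range of degrees growing with $g$. This range is now known to have slope exactly $2/3$ \cite{Boldsen, RW16, GKRW}. Randal-Williams \cite{RW14} proved stability for surfaces carrying a framing or an $r$-Spin structure, but with a smaller slope. In this paper we find the true slope for these structures.

Fix an integer $r \geq 0$. By a \emph{$\theta^r$-structure} we mean an $r$-Spin structure if $r \geq 2$, an orientation if $r=1$, and a framing if $r=0$. In the last case $\bZ/r = \bZ$, and $r$ counts as even. Let $\cM^r(F)$ be the moduli space of $\theta^r$-surfaces of type $F$, as defined in \cite{RW14}. The boundary condition is arbitrary, and we omit it from the notation. Let $\Sigma_{g,b}$ be the oriented surface of genus $g$ with $b$ boundary components. Attaching a pair of pants or a disc with $\theta^r$-structure gives stabilisation maps
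\begin{align*}
\alpha(g) &: \cM^r(\Sigma_{g,b}) \lra \cM^r(\Sigma_{g+1,b-1}) && (b \geq 2),\\
\beta(g) &: \cM^r(\Sigma_{g,b}) \lra \cM^r(\Sigma_{g,b+1}) && (b \geq 1),\\
\gamma(g) &: \cM^r(\Sigma_{g,b}) \lra \cM^r(\Sigma_{g,b-1}) && (b \geq 1).
\end{align*}

\subsection{Homological stability}
Let $R$ be $\bZ$ or $\bZ[\tfrac12]$, and put
$$c = \begin{cases} 3 & \text{if $r$ is odd or $R = \bZ[\tfrac12]$,}\\ 5 & \text{otherwise.}\end{cases}$$

\begin{thm}\label{thm:A}
Let $F = \Sigma_{g-1,b}$ with $g, b \geq 1$. Let $F^+$ be the boundary connected sum of $F$ with a copy of $\Sigma_{1,1}$ carrying any $\theta^r$-structure. Then
$$H_d(\cM^r(F^+), \cM^r(F); R) = 0 \quad \text{for } 3d \leq 2g-c.$$
\end{thm}

\begin{thm}\label{thm:B}
Every map $\alpha(g)$, $\beta(g)$ or $\gamma(g)$ is an isomorphism on $H_d(-;R)$ for $3d \leq 2g-c-1$. In addition, $\alpha(g)$ is an epimorphism for $3d \leq 2g-c+1$, and a map $\gamma(g)$ which closes the last boundary is an epimorphism for $3d \leq 2g-c+2$.
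\end{thm}

\subsection{Optimality}

\begin{thm}\label{thm:C}
For every $r \geq 0$ and $j \geq 1$ there is a $g \in \{3j-2, 3j-1, 3j\}$ with
$$H_{g-j}(\cM^r(\Sigma_{g,1}), \cM^r(\Sigma_{g-1,1});\bQ) \neq 0.$$
\end{thm}

Thus Theorem \ref{thm:A} fails in infinitely many genera if $c$ is replaced by $0$, and the slope cannot be improved. This includes framed surfaces, although their stable rational homology is trivial. For $r \neq 1$ the theorem also fails at $(g,d)=(1,0)$ if $c$ is replaced by $2$. So wherever we obtain $c=3$, this is the best constant valid in all genera. We do not know whether $c=3$ also holds for the $2$-torsion when $r$ is even. We do not treat the $\mathrm{Pin}^\pm$ surfaces of \cite{RW14}.

\subsection{Earlier work}
By \cite[Theorem 2.14]{RW14}, $\alpha(g)$ is an isomorphism for $6d \leq 2g-8$, and for $5d \leq 2g-7$ if $r=2$. We know of no later improvement for framings or for $r>2$. For $r=2$, where stability is due to Harer \cite{HarerSpin}, the best result is that of Sierra \cite[Theorem A]{Sierra}. He proves the vanishing in Theorem \ref{thm:A}, with $b=1$, for $2d \leq g-2$ over $\bZ$ and for $3d \leq 2g-4$ over $\bZ[\tfrac12]$, and shows that the latter slope is optimal. He also shows that with $\bF_2$-coefficients either stability holds with slope $2/3$ or the slope $1/2$ is optimal, and leaves open which. Theorem \ref{thm:A} shows that the first alternative holds.

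Like Sierra, we start from the $E_2$-algebra of surfaces and the connectivity of its splitting complexes, due to Galatius, Kupers and Randal-Williams \cite{GKRW}. We use these through the \emph{stability Hopf algebra} of Randal-Williams \cite[\S 8]{RW25}, which Wang \cite{Wang} has applied to general linear groups. Deducing stability for the source of a map of algebras from stability for its target is also a known device, see for example \cite{JM}. Our argument at the prime $2$ imitates the relation $h_1^3 = h_0^2h_2$ in the cohomology of the Steenrod algebra.

The main new point is Theorem \ref{thm:onto}: the stability Hopf algebra surjects onto that of the ring of path components. In commutative algebra a map with this property is called large \cite{Levin}. We prove it using an explicit sphere in the splitting complex.

\subsection{Guide}
In \S\ref{sec:surfaces} we study the ring of components and prove two facts in low genus. In \S\ref{sec:bar} we prove the surjectivity theorem and a comparison lemma. Theorems \ref{thm:A}--\ref{thm:C} are proved in \S\ref{sec:stab}, and \S\ref{sec:app} gives the consequences for framed mapping class groups.

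\section{Framed and $r$-Spin surfaces with one boundary}\label{sec:surfaces}

\subsection{Winding numbers}
If $\partial F \neq \emptyset$ then $\cM^r(F) \simeq \Theta(F) \hq \Gamma(F)$. Here $\Gamma(F)$ is the mapping class group and $\Theta(F)$ is the set of homotopy classes of $\theta^r$-structures relative to the boundary \cite[\S 2]{RW14}. We write $\Gamma_g$ and $\Theta_g$ when $F = \Sigma_{g,1}$, with a boundary condition which extends over $F$. The Dehn twist about a curve $x$ is written $\tau_x$.

Build $\Sigma_{g,1}$ from a rectangle with $2g$ holes in a row, by joining holes $2i-1$ and $2i$ with a tube for each $i$. Vertical arcs between the tubes cut it into $g$ \emph{handles}. Let $\alpha_i$ encircle hole $2i$. Let $\beta_i$ run from hole $2i-1$ to hole $2i$ and return through the tube. Let $t_i$ be the round curve enclosing holes $2i$ and $2i+1$.

A $\theta^r$-structure assigns a winding number $w(x) \in \bZ/r$ to each oriented simple closed curve $x$. We use the following facts; see \cite{HJ}, \cite[\S 2]{CS} and \cite[\S\S 2.3--2.4]{RW14}.
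\begin{enumerate}[(W1)]
\item Reversing $x$ negates $w(x)$, and $w(\tau_x y) = w(y) + \langle x,y\rangle w(x)$.
\item The winding numbers of the oriented boundary curves of a subsurface $S$ sum to $\chi(S)$.
\item $\Theta_g$ is a torsor for $H^1(\Sigma_{g,1};\bZ/r)$. In particular the coordinates $(w(\alpha_1), w(\beta_1), \ldots, w(\alpha_g), w(\beta_g))$ identify it with $(\bZ/r)^{2g}$.
\item If $r$ is even then $q = w+1 \bmod 2$ defines a quadratic refinement of the intersection form. For $g \geq 2$ the action of $\Gamma_g$ on $\Theta_g$ is transitive if $r$ is odd. If $r$ is even it has two orbits, distinguished by the Arf invariant of $q$ \cite[Theorem 2.9]{RW14}.
\end{enumerate}

Let $\cG$ be the disjoint union over $g \geq 0$ of the action groupoids of $\Gamma_g$ on $\Theta_g$. By (W3), boundary connected sum gives bijections $\oplus : \Theta_g \times \Theta_h \to \Theta_{g+h}$. The braiding of mapping class groups \cite[\S 3]{GKRW} carries the curves $\alpha_i, \beta_i$ of each summand to the corresponding curves. It therefore gives morphisms $b_{\phi,\phi'} : \phi \oplus \phi' \to \phi' \oplus \phi$, and $\cG$ is a braided strict monoidal groupoid.

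\subsection{The ring of components}
Let $k$ be $\bZ$ or a field, and let $A = \bigoplus_g k[\Theta_g/\Gamma_g]$ be the monoid ring of $\pi_0\cG$. Our objects will be bigraded by genus $g$ and homological degree $d$, with $A$ in degree $0$. Let $\Lambda$ be the group ring $k[\bZ/r]$, with generator $z$, and let $J = (z^2-1) \subset \Lambda$.

\begin{lem}\label{lem:A}\mbox{}
\begin{enumerate}[(i)]
\item The map $\Lambda \to A_1$ sending $z^B$ to the class of $(0,B)$ is onto, and its kernel $U$ generates the ideal $J$. For $g \geq 2$ we have $A_g = \Lambda/J$, and the multiplication of $A$ is induced by that of $\Lambda$.
\item $A$ is Koszul: $Y = \Tor^A(k,k)$ is concentrated in bidegrees $(g,g)$. Here $Y_g \subset A_1^{\otimes g}$ is the common kernel of the $g-1$ maps which multiply adjacent factors. In particular $Y$ is free over $k$.
\item If $\sigma \in A_1$ is the class of an element of $\Theta_1$, then the mapping cone $A/\sigma$ of multiplication by $\sigma$ has homology only in bidegrees $(0,0)$, $(1,0)$ and $(2,1)$.
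\end{enumerate}
\end{lem}
\begin{proof}
By (W1), $\Gamma_1$ acts on $(\bZ/r)^2$ through the linear action of $\mathrm{SL}_2(\bZ)$. So every orbit contains some $(0,B)$, and $z-z^{-1} \in U$. If $r$ is even, the Arf invariant of $(0,B_1,\ldots,0,B_g)$ is $\sum (B_i+1)$. If $r$ is odd, $J$ is the augmentation ideal. With (W4) this proves (i).

Let $V = \ker(A_1 \to \Lambda/J)$, and let $\sigma_B$ be the class of $(0,B)$. Then $A$ is the commutative ring generated by $V$, $\sigma_0$ and, if $r$ is even, $\sigma_1$. The relations are $V \cdot A_1 = 0$ and, if $r$ is even, $\sigma_1^2 = \sigma_0^2$. They form a monic quadratic Gr\"obner basis, so $A$ is Koszul \cite{Priddy}. Finally, $\sigma : A_{g-1} \to A_g$ is injective for $g=1$, surjective for $g=2$, and bijective for $g \geq 3$.
\end{proof}

Let $Z_g \subset \Lambda^{\otimes g}$ be the common kernel of the $g-1$ maps which multiply adjacent factors.

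\begin{lem}\label{lem:ZY}
The map $\Lambda^{\otimes g} \to A_1^{\otimes g}$ sends $Z_g$ onto $Y_g$.
\end{lem}
\begin{proof}
For a $\Lambda$-module $M$ let $\Phi M$ be the kernel of the action map $\mu : \Lambda \otimes M \to M$, with $\Lambda$ acting on the left factor. The functor $\Phi$ is exact, and $Z_g = \Phi^{g-1}\Lambda$. Let $M_j \subset \Lambda \otimes Y_j$ be the preimage of $Y_{j+1} \subset A_1 \otimes Y_j$. Thus $M_0 = \Lambda$, and for $j \geq 1$
$$M_j = \ker\big(\Lambda \otimes Y_j \lra (\Lambda/J) \otimes A_1^{\otimes (j-1)}\big).$$
This is a $\Lambda$-module, and $M_j/(U \otimes Y_j) = Y_{j+1}$.

The quotient map induces a $\Lambda$-linear map $\Phi M_j \to M_{j+1}$, which we claim is onto. Lift $x \in M_{j+1}$ to $\tilde x \in \Lambda \otimes M_j$. The condition defining $M_{j+1}$ says that $\mu(\tilde x) \in J \otimes Y_j$. As $\Lambda U = J$, we have $\mu(\tilde x) = \mu(y)$ for some $y \in \Lambda \otimes U \otimes Y_j$. Then $\tilde x - y$ lies in $\Phi M_j$ and maps to $x$. By exactness of $\Phi$, every map in
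$$Z_g = \Phi^{g-1}M_0 \lra \Phi^{g-2}M_1 \lra \cdots \lra M_{g-1} \lra Y_g$$
is onto.
\end{proof}

\subsection{Genus two}
Let $G \leq \Gamma_2$ be the stabiliser of $\phi \in \Theta_2$. Let $G^0$ be the normal subgroup generated by those elements of $G$ which are supported in a subsurface diffeomorphic to $\Sigma_{1,1}$. It contains the twists about separating curves of genus one. It also contains $\tau_x^m$ whenever $x$ is non-separating and $m \cdot w(x)=0$. For $r=2$, homological versions of the next two propositions were found by computer in \cite[Appendix]{Sierra}.

\begin{prop}\label{prop:genus2}
Every element of $G$ acting trivially on $H = H_1(\Sigma_{2,1};\bZ)$ lies in $G^0$. We have $G = G^0$ unless $r$ is even and $\phi$ has Arf invariant $0$. In that case $G/G^0 \cong \bZ/2$, and an element of $G$ which exchanges two disjoint copies of $\Sigma_{1,1}$ does not lie in $G^0$.
\end{prop}
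\begin{proof}
\emph{Step 1: the boundary twist $\tau_\partial$ lies in $G^0$.} By (W4) we may suppose that $\phi = (0,B,-1,0)$. Let $P \cong \Sigma_{1,1}$ be a neighbourhood of $\alpha_1 \cup \beta_1$, and put $a = \alpha_1$, $x = \alpha_2$, $t = \beta_2$. Choose $x'$ meeting $t$ once, so that $x \cup x'$ is the oriented boundary of a subsurface $S \cong \Sigma_{1,2}$ containing $P$. Cutting $S$ along $a$ gives a four-holed sphere, and so a lantern relation
$$\tau_a^2\tau_x\tau_{x'} = \tau_{\partial P}\tau_y\tau_{y'}.$$
Each of $y$ and $y'$ is non-separating and bounds a pair of pants together with $a$ and $x$. As $w(a)=0$ and $w(x)=-1$, (W2) gives $w(y)=w(y')=0$. Hence $\tau_x\tau_{x'} \in G^0$. The chain relation for $x,t,x'$ can be written $(\tau_{x'}\tau_x\tau_t)^4 = \tau_{\partial P}\tau_\partial$. As $w(t)=0$, it follows that $\tau_\partial \in G^0$.

\emph{Step 2: the Torelli group.} Let $I \leq \Gamma_2$ be the Torelli group, and $I^0$ the subgroup generated by separating twists. By Step 1, $I^0 \leq G^0$. The Torelli group of the closed surface $\Sigma_2$ is generated by separating twists \cite{Powell}. The commutator subgroup of $\pi_1(\Sigma_2)$ is generated by separating simple loops \cite[Appendix]{Putman}. So the Birman exact sequence shows that pushing the boundary along loops gives a surjection $p : H \to I/I^0$.

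For primitive $v$ we have $p(v) = \tau_x\tau_{x'}^{-1}$, where $x$ and $x'$ represent $v$ and bound a pair of pants with the boundary. By (W2), $w(x)-w(x') = \pm 2$. Thus $p(v)$ changes each $w(y)$ by $\pm 2\langle v,y\rangle$. It follows that $(G \cap I)/I^0 = p(mH)$, where $m=r$ if $r$ is odd and $m = r/2$ if $r$ is even.

Call a primitive $v \in H$ \emph{good} if $r$ is odd or $q(v)=1$. For good $v$, both $\tau_x^m$ and $\tau_{x'}^m$ lie in $G^0$. The good vectors span $H$, so $G \cap I \leq G^0$.

\emph{Step 3: the symplectic group.} Applying elements of $I$, we can change the winding number of a non-separating curve by any multiple of $2$ while fixing its homology class. So each good $v$ is represented by a curve of winding number $0$, and the transvection $T_v$ lies in the image of $G^0$ in $\Sp_4(\bZ)$. If $r$ is odd these transvections generate $\Sp_4(\bZ)$, so $G=G^0$.

Let $r$ be even, and let $v$ be primitive with $q(v)=0$. Extend $v$ to a symplectic basis $v,v',a,a'$ with $q(a)=1$. Then $T_v^2 = T_{a+v}T_{a-v}T_a^{-2}$, and $a$, $a \pm v$ are good. So the image of $G^0$ contains the squares of all transvections. These generate the level $2$ congruence subgroup \cite[II.5, Proposition A3]{Mumford}. Hence $G^0$ contains the kernel of $G \to O(q) \leq \Sp_4(\bF_2)$.

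The image of $G^0$ in $O(q)$ is exactly the subgroup generated by orthogonal transvections, because these generate the orthogonal group of any non-degenerate plane. For Arf invariant $1$ this subgroup is all of $O(q) \cong S_5$. For Arf invariant $0$, the six vectors with $q=1$ are the non-zero vectors of two orthogonal planes. The transvections then generate the index $2$ subgroup $S_3 \times S_3$ preserving each plane. An element exchanging two disjoint copies of $\Sigma_{1,1}$ sends some vector with $q=1$ to a different vector orthogonal to it, so it exchanges the planes. The braiding of two equal handles is such an element.
\end{proof}

\subsection{A relation in genus three}

\begin{prop}\label{prop:genus3}
Let $r$ be even. There are $\phi \in \Theta_2$, $b \in G \setminus G^0$ and $\phi' \in \Theta_1$ with the following property. In the first $\bF_2$-homology of the stabiliser of $\phi \oplus \phi'$, the class of $b \oplus 1$ is a sum of classes of elements supported in copies of $\Sigma_{1,1}$.
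\end{prop}
\begin{proof}
Let $c_1, \ldots, c_6$ be a chain of curves in $\Sigma_{3,1}$. They form a homology basis, so by (W3) there is a structure with $w(c_i)=0$ for all $i$. Let $S \cong \Sigma_{2,2}$ be a neighbourhood of $c_1 \cup \cdots \cup c_5$, with boundary curves $d_1$ and $d_2$. Let $P_1, P_2 \subset S$ be neighbourhoods of $c_1 \cup c_2$ and $c_4 \cup c_5$. The half twist in the braid group on six strands gives a product $h$ of the twists $\tau_{c_1}, \ldots, \tau_{c_5}$ which sends $c_i$ to $c_{6-i}$. So $h$ exchanges $P_1$ and $P_2$.

Collapsing $P_1$ and $P_2$ turns $S$ into an annulus with two marked points. Its mapping class group is generated by the central element $\tau_{d_1}$, the twist about a core curve $e$ separating the two points, and the half twist along an arc joining them and crossing $e$ once. Lift this half twist to a mapping class $b$ which exchanges $P_1$ and $P_2$ and is supported in a copy $S_0$ of $\Sigma_{2,1}$ containing them. Then $h = u\tau_{d_1}^m$ for some $m$, where $u$ is a word in $b$, $\tau_e$ and elements supported in $P_1$ or $P_2$. The letter $b$ occurs in $u$ an odd number of times.

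Every non-separating curve in $P_1$ or $P_2$ has winding number $0$. So $b$, and all elements supported in the $P_i$, preserve the structure. The curves $c_1,c_3,c_5,d_1$ bound a four-holed sphere, so $w(d_1)=-2$ by (W2). The curves $d_1$ and $e$ bound a copy of $\Sigma_{1,2}$, so $w(e)=0$. Hence $u$ preserves the structure. So does $h$, and therefore so does $\tau_{d_1}^m$. The curves $c_i$, $e$ and $d_1$ are non-separating in $\Sigma_{3,1}$, so each lies in a copy of $\Sigma_{1,1}$. The equation $h = u\tau_{d_1}^m$ is thus the required relation, once we change coordinates so that $S_0$ consists of the first two handles. Finally $b \notin G^0$ by Proposition \ref{prop:genus2}.
\end{proof}

\section{The bar construction}\label{sec:bar}

\subsection{The stability Hopf algebra}
Let $C$ be the normalised chain complex of the nerve of $\cG$ over $k$. It is a differential graded (dg) algebra, graded also by genus. It is $k$ in genus $0$, and $H_0(C)=A$. Fix an element of $\Theta_1$, with class $\sigma$. For a dg algebra $D$ receiving a map from $C$, let $D/\sigma$ be the mapping cone of right multiplication by $\sigma$. Then
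$$H_{g,d}(C/\sigma) = H_d(\cM^r(\Sigma_{g,1}), \cM^r(\Sigma_{g-1,1});k).$$

Let $T = \Tor^C(k,k)$ be the homology of the bar construction $BC$, graded by genus and total degree. The \emph{splitting complex} $S(g)$ is the semi-simplicial set whose $p$-simplices are the cosets of the subgroups $\Gamma_{g_0} \times \cdots \times \Gamma_{g_{p+1}} \leq \Gamma_g$, where $g_i>0$ and $\sum g_i = g$. It has dimension $g-2$ and is $(g-3)$-connected \cite[Theorem 3.4]{GKRW}. Put $\St_g = \widetilde H_{g-2}(S(g);\bZ)$.

We have $\Theta_g = \prod_i \Theta_{g_i}$. So by Shapiro's lemma, $BC$ in genus $g$ computes the homology of $\Gamma_g$ with coefficients in the augmented chain complex of $S(g)$, shifted by $2$ and tensored with $k[\Theta_g]$. Therefore
\begin{equation}\label{eq:T}
T_{g,d} = H_{d-g}(\Gamma_g; \St_g \otimes k[\Theta_g]).
\end{equation}
This vanishes for $d<g$. We write $\Delta_g = T_{g,g}$, and $\bar\sigma \in \Delta_1 = A_1$ for the class of $[\sigma]$.

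The braiding makes $\oplus : \cG \times \cG \to \cG$ a monoidal functor. This gives $T$ a product, which is natural for braided monoidal functors and compatible with the coproduct of $BC$. Over a field, $T$ is thus a connected Hopf algebra and $\Delta$ is a quotient Hopf algebra of it \cite[\S 8]{RW25}. For $\phi, \phi' \in \Theta_1$ the product is the shuffle product corrected by the braiding:
\begin{equation}\label{eq:shuffle}
[\phi]\cdot[\phi'] = [\phi|\phi'] - [\phi'|\phi] \pm [b],
\end{equation}
where $b$ is the braiding isomorphism between $\phi \oplus \phi'$ and $\phi' \oplus \phi$, regarded as a $1$-chain in $C$.

The functor $\cG \to \pi_0\cG$ induces a ring homomorphism $\pi : T \to Y$, where $Y$ has the graded-commutative shuffle product. It also induces a multiplicative coaction $T \to Y \otimes T$. This coaction is defined over $\bZ$ too, since $Y$ is free.

\subsection{Surjectivity}

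\begin{thm}\label{thm:onto}
The map $\pi : \Delta_g \to Y_g$ is onto for all $g$, and bijective for $g \leq 1$. For $g=2$ its kernel is $0$ if $r$ is odd, and $\bZ/2 \otimes k$ if $r$ is even.

If $r$ is even and $k=\bF_2$, let $\bar\xi$ generate this kernel. Then $\bar\xi$ is primitive, the elements of $\Delta_1$ commute, and $[\phi]^2 = \bar\xi$ for every $\phi \in \Theta_1$.
\end{thm}
\begin{proof}
Let $s$ be the top-dimensional simplex of $S(g)$ given by the subgroup $(\Gamma_1)^g$. For $\phi \in \Theta_g = (\Theta_1)^g$ let $\langle\phi\rangle$ be its class in $A_1^{\otimes g}$. In terms of (\ref{eq:T}), $\pi$ sends $(\sum n_f\, f s) \otimes \phi$ to $\sum n_f \langle f^{-1}\phi\rangle$.

The curves $t_1, \ldots, t_{g-1}$ are disjoint, so their twists commute. The curve $t_i$ lies in the union of handles $i$ and $i+1$, so $\tau_{t_i}$ fixes the face of $s$ obtained by merging these handles. It follows that
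$$\zeta = (1-\tau_{t_1})(1-\tau_{t_2})\cdots(1-\tau_{t_{g-1}})\, s$$
is a cycle, and so lies in $\St_g$.

Take $\phi = (0,B_1,\ldots,0,B_g)$. The curve $t_i$ bounds a pair of pants with $\alpha_i$ and $\alpha_{i+1}$, so $w(t_i) = \pm 1$ by (W2). It misses every $\alpha_j$. Among the $\beta_j$ it meets only $\beta_i$ and $\beta_{i+1}$, once each and with opposite signs. By (W1), $\tau_{t_i}$ replaces $(B_i,B_{i+1})$ with $(B_i \pm 1, B_{i+1} \mp 1)$ and changes no other coordinate. Let $u_i \in \Lambda^{\otimes g}$ be $z \otimes z^{-1}$ placed in positions $i$ and $i+1$. Then $\pi(\zeta \otimes \phi)$ is the image in $A_1^{\otimes g}$ of
\begin{equation}\label{eq:cube}
(1-u_1^{\pm1})\cdots(1-u_{g-1}^{\pm1})\cdot(z^{B_1} \otimes \cdots \otimes z^{B_g}).
\end{equation}

Use the partial sums $B_1 + \cdots + B_i$ as coordinates on $(\bZ/r)^g$. Multiplying factors $i$ and $i+1$ of $\Lambda^{\otimes g}$ forgets the $i$th coordinate, and $u_i$ increases that coordinate by $1$. In these coordinates $Z_g = ((1-z)\Lambda)^{\otimes(g-1)} \otimes \Lambda$, which is spanned by the elements (\ref{eq:cube}). So $\pi$ is onto by Lemma \ref{lem:ZY}.

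In genus $2$ the bar construction gives an exact sequence
$$H_1(C_1 \otimes C_1) \lra H_1(C_2) \lra \Delta_2 \lra A_1 \otimes A_1 \lra A_2,$$
where $C_g$ is the part of $C$ of genus $g$. The kernel of $\pi$ is therefore the sum, over the orbits in $\Theta_2$, of the groups $H_1(G/G^0;k)$. These are given by Proposition \ref{prop:genus2}. The third map is the reduced coproduct, so $\bar\xi$ is primitive.

By (\ref{eq:shuffle}), $[\phi]^2$ is the class of a braiding of two equal handles, which does not lie in $G^0$. The commutator of $[\phi]$ and $[\phi']$ is the class of a composite of two braidings. This acts trivially on homology, so it lies in $G^0$.
\end{proof}

\subsection{Comparison}
Consider a map $C \to D$ to a genus-graded dg algebra which is $k$ in genus $0$. Suppose that $D$ and $Q = \Tor^D(k,k)$ are free over $k$, and that $Q$ is a Hopf algebra. Suppose also that the induced map $\pi : T \to Q$ is onto and that the coaction $\lambda : T \to Q \otimes T$ is multiplicative. Put
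$$K = \{t \in T : \lambda(t) = 1 \otimes t\}.$$
In positive genus $K \subset \ker\pi$, and $K_{a,i}=0$ for $i<a$.

\begin{lem}\label{lem:compare}
The complex $P = D \otimes^{\mathbb L}_C k$ has homology $K$. In genus $g$, the cofibre of $C/\sigma \to D/\sigma$ has a finite filtration with quotients $P_a \otimes (C/\sigma)_{g-a}$ for $1 \leq a \leq g$.
\end{lem}
\begin{proof}
For the second claim, write $D/\sigma \simeq B(D,C,C/\sigma)$ and filter by the genus of the last factor.

By bar--cobar duality, $P$ is equivalent to the cobar complex of $BD$ with coefficients in $BC$. Filtering by cobar length gives a spectral sequence from $\Cotor^Q(k,T)$ to $H(P)$, which is finite in each genus. So it suffices to show that $\Cotor^Q(k,T)$ is $K$, in cobar degree $0$. This is the argument of \cite[Theorem 4.7]{MM}, which we recall because $k$ may be $\bZ$.

Filter $T$ by $F_n = \lambda^{-1}(Q_{\leq n} \otimes T)$, where $Q_n$ is the part of genus $n$. By coassociativity and freeness of $Q$, the component of $\lambda$ in $Q_n \otimes T$ gives an injection $F_n/F_{n-1} \to Q_n \otimes K$. It is onto: if $\tilde x \in T$ lifts $x \in Q_n$ and $t \in K$, then $\tilde x t$ maps to $x \otimes t$. So the associated graded of $T$ is the extended comodule $Q \otimes K$. Its Cotor is $K$, in cobar degree $0$, and the same follows for $T$.
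\end{proof}

By Theorem \ref{thm:onto} the lemma applies to $D=A$. Over a field it also applies to the cobar construction $\Omega Q$ on any quotient Hopf algebra $Q$ of $\Delta$, by the following (compare \cite[\S 8]{RW25}).

\begin{lem}\label{lem:cobar}
Let $k$ be a field and $Q$ a quotient Hopf algebra of $\Delta$. After replacing $C$ by a quasi-isomorphic dg algebra, there is a map $C \to \Omega Q$ inducing the quotient map $T \to Q$.
\end{lem}
\begin{proof}
Use the minimal model of $C$. It is the tensor algebra on the desuspension of the augmentation ideal of $T$, and the quadratic part of its differential is the coproduct. Say that $T_{g,d}$ has excess $d-g \geq 0$. The differential of a generator of excess $e$ is a sum of words of length $n \geq 2$ and total excess $e+n-2$. Such a word has all its letters of excess $0$ only if $e=0$ and $n=2$. So applying $T \to Q$ to each letter commutes with the differentials.
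\end{proof}

Put $\nu(g,d) = 3d-2g$. For a bigraded module $M$, write $\nu(M) \geq m$ if $M_{g,d}=0$ whenever $\nu(g,d)<m$. We shall use two observations.
\begin{enumerate}[(a)]
\item If $H_{g,d}(D/\sigma)=0$ then $H_{g,d}(C/\sigma)$ is a finite iterated extension of subquotients of the groups
$$K_{a,i} \otimes H_{g-a,d+1-i}(C/\sigma) \quad\text{and}\quad \Tor_1^k(K_{a,i}, H_{g-a,d-i}(C/\sigma)),$$
where $1 \leq a \leq g$ and $a \leq i \leq d+1$. This follows from Lemma \ref{lem:compare} and the K\"unneth theorem. In each term the second group has genus less than $g$, and lies in a bidegree with $\nu \leq \nu(g,d)+3-\nu(a,i)$.
\item If $i \geq a \geq 1$ then $\nu(a,i) \geq 3$, except when $(a,i)$ is $(1,1)$ or $(2,2)$.
\end{enumerate}

\section{Homological stability for framed and $r$-Spin surfaces}\label{sec:stab}

\subsection{One boundary component}

\begin{prop}\label{prop:odd}
Let $k=\bZ$ and $3d \leq 2g-3$. Then $H_{g,d}(C/\sigma)$ is annihilated by a power of $2$, and is zero if $r$ is odd.
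\end{prop}
\begin{proof}
Take $D=A$ and use induction on $g$. By Lemma \ref{lem:A} (iii) we have $H_{g,d}(A/\sigma)=0$, so (a) applies. By Theorem \ref{thm:onto}, $K_{1,1}=0$, while $K_{2,2}$ is annihilated by $2$ and is zero if $r$ is odd. In all other terms the second group has $\nu \leq -3$ by (b), so it is covered by the inductive hypothesis.
\end{proof}

\begin{prop}\label{prop:two}
Let $r$ be even and $k=\bF_2$. Then $H_{g,d}(C/\sigma)=0$ for $3d \leq 2g-5$.
\end{prop}
\begin{proof}
Let $Q$ be the quotient of $\Delta$ by all commutators and by $\bar\xi^2$. This is a commutative Hopf algebra, since $\bar\xi$ is primitive. By Theorem \ref{thm:onto}, $Q$ agrees with $\Delta$ in genus at most $2$, and $\pi$ induces a surjection $Q \to Y$.

Take $D = \Omega Q$. Then $K_{1,1}=K_{2,2}=0$. By (a), (b) and induction on $g$, it suffices to show that $\nu(H(\Omega Q/\sigma)) \geq -4$.

Abbreviate $\Cotor^Q(k,M)$ to $\Cotor(M)$, with a class of genus $g$ and cobar degree $s$ placed in degree $g-s$. Let $E$ and $E'$ be the subcomodules of $Q$ spanned by $\{1,\bar\sigma\}$ and $\{1,\bar\xi\}$. Then $H(\Omega Q/\sigma) = \Cotor(E)$. Let $\xi = [\bar\xi] \in \Cotor(k)$, which has bidegree $(2,1)$.

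\emph{Step 1: $\xi^3=0$.} Take $b$ and $\phi'$ from Proposition \ref{prop:genus3}, and let $\sigma'$ be the class of $\phi'$. That proposition says that $[b]\cdot\sigma'$ lies in $H_{1,1}(C)\cdot H_{2,0}(C)$. The ring homomorphism $H(C) \to H(\Omega Q) = \Cotor(k)$ sends $[b]$ to $\xi$. It kills $H_{1,1}(C)$, as $\Omega Q$ is zero in that bidegree. Hence $\xi\sigma'=0$.

As $Q$ is commutative, $\Cotor(k)$ has Steenrod operations. They satisfy the Cartan formula, and $Sq^0[x] = [x^2]$ and $Sq^1[x] = [x]^2$ for primitive $x$ \cite[\S A1.5]{Ravenel}. Since $(\bar\sigma')^2 = \bar\xi$ and $\bar\xi^2=0$ in $Q$, we get
$$0 = Sq^1(\xi\sigma') = \xi^2\cdot[(\bar\sigma')^2] + [\bar\xi^2]\cdot(\sigma')^2 = \xi^3.$$

\emph{Step 2: $\nu(\Cotor(E' \otimes E)) \geq -2$.} Let $L = Q \,\square_Y\, k$, a subalgebra and left subcomodule of $Q$. By Theorem \ref{thm:onto}, $L_1=0$ and $L_2$ is spanned by $\bar\xi$. By \cite[Theorem 4.7]{MM}, $Q \cong L \otimes Y$ as a left $L$-module and right $Y$-comodule. The change of rings theorem \cite[\S A1.3]{Ravenel}, the isomorphism $Q \,\square_Y\, E \cong L \otimes E$, and Koszulness of $A$ now give
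$$\Cotor(L \otimes E) \cong \Cotor^Y(k,E) \cong H(A/\sigma).$$
This has $\nu \geq -2$ by Lemma \ref{lem:A} (iii).

The Hopf algebra $Q$ is free over its Hopf subalgebra $E' = k[\bar\xi]/(\bar\xi^2)$ \cite[Theorem 4.4]{MM}. As $L$ is an $E'$-module summand of $Q$, it is also free over $E'$. So the subcomodules $E' \cdot L_{\leq n}$ filter $L$ with quotients $E' \otimes (L/\bar\xi L)_n$, where the coaction on the second factor is trivial. This second factor lies in bidegree $(n,n)$, which has $\nu = n$. It is $k$ for $n=0$, and zero for $n=1,2$.

Put $W = \Cotor(E' \otimes E)$. Suppose that $W_{g,d} \neq 0$ with $\nu(g,d) \leq -3$ and $g$ minimal. This group maps to zero in $\Cotor(L \otimes E)$. Hence $(L/\bar\xi L)_n \otimes W_{g-n,d+1-n} \neq 0$ for some $n \geq 3$. But $\nu(g-n,d+1-n) = \nu(g,d)+3-n \leq -3$, which contradicts minimality.

\emph{Step 3.} The inclusion $E \subset E' \otimes E$ gives an exact sequence
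$$\Cotor(E)_{g-2,d-1} \overset{\xi}\lra \Cotor(E)_{g,d} \lra W_{g,d}.$$
So every class in $\Cotor(E)$ with $\nu \leq -3$ is divisible by $\xi$, and dividing by $\xi$ raises $\nu$ by $1$. A class with $\nu \leq -5$ is therefore divisible by $\xi^3$, and is zero by Step 1.
\end{proof}

These two propositions prove Theorem \ref{thm:A} for $b=1$. Indeed, if $r$ is even and $3d \leq 2g-5$, the integral group is $2$-divisible by Proposition \ref{prop:two}. It is annihilated by a power of $2$ by Proposition \ref{prop:odd}, so it is zero. No finite generation is needed here, which matters when $r=0$.

\subsection{More boundary components}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We use induction on $(g,b)$, ordered lexicographically, and may suppose that $b \geq 2$. Choose points on two different boundary components of $F$, away from the interval where the handle is attached. We use the complex of ordered non-separating systems of arcs between these points. For a surface $\Sigma_{h,b}$ this complex is $(h-2)$-connected. The mapping class group acts transitively on its $p$-simplices for $p \leq h$. The stabiliser of a $p$-simplex is the mapping class group of the cut surface, which is $\Sigma_{h-p,b+p-1}$. For these facts see \cite[Theorem A.1]{RW16} and \cite[\S\S 2, 4]{Wahl}.

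Multiply the complexes for $F$ and $F^+$ by $\Theta(F)$ and $\Theta(F^+)$, and take homotopy orbits. This gives a map $X_\bullet \to X_\bullet^+$ of semi-simplicial spaces, augmented over $\cM^r(F) \to \cM^r(F^+)$. The augmentations are $(g-2)$- and $(g-1)$-connected respectively. Hence
$$H_d(|X_\bullet^+|, |X_\bullet|) \lra H_d(\cM^r(F^+), \cM^r(F))$$
is onto for $d \leq g-1$. This includes all $d$ with $3d \leq 2g-c$.

For $p \leq g-1$, let $F_p$ be $F$ cut along a $p$-simplex. The map $X_p \to X_p^+$ is a disjoint union of maps $\cM^r(F_p) \to \cM^r(F_p^+)$, indexed by the homotopy classes of structures on the arcs. The surface $F_p^+$ has genus $g-p$, and has $b-1$ boundary components if $p=0$. By induction, $H_q(X_p^+,X_p;R)=0$ for $3q \leq 2(g-p)-c$. This holds whenever $3(p+q) \leq 2g-c$, so the skeletal spectral sequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
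Suppose first that the target surface has boundary. The map is then given, up to equivalence, by attaching a strip or a disc away from some boundary interval. So it commutes with attaching $n$ handles along that interval. Given $d$, it becomes an isomorphism on $H_d$ once $n$ is large, by \cite[Theorem 2.14]{RW14} (or \cite{Harer} if $r=1$). By Theorem \ref{thm:A}, attaching handles to a surface of genus $g$ is an isomorphism for $3d \leq 2g-c-1$ and an epimorphism for $3d \leq 2g-c+2$. Applying this to the source and to the target gives the stated ranges.

To close the last boundary we follow the method of \cite{RW16}. Let $X_p$ be the moduli space of closed $\theta^r$-surfaces of genus $g$ with $p+1$ distinct ordered points. Each point is to carry a tangent frame, and a path from the structure on that frame to the standard one. Then $X_p \simeq \cM^r(\Sigma_{g,p+1})$, and the face maps and the augmentation $X_0 \to \cM^r(\Sigma_{g,0})$ are maps $\gamma(g)$. Any finite set of points in a surface misses some other point. So the fibres of $|X_\bullet| \to \cM^r(\Sigma_{g,0})$ are weakly contractible \cite[Theorem 6.2]{GRW}, and this map is a weak equivalence.

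If $3q \leq 2g-c-1$, all face maps are isomorphisms on $H_q$ by the first part. The identities $d_id_{i+1}=d_id_i$ show that the face maps out of $X_p$ agree on $H_q$ for $p \geq 2$. The identity $d_0d_2=d_1d_0$ then shows this for $p=1$. For these $q$, the skeletal spectral sequence thus has $E^2_{0,q} = H_q(X_0)$ and $E^2_{p,q}=0$ for $p>0$. Hence $X_0 \to \cM^r(\Sigma_{g,0})$ is an isomorphism in these degrees, and an epimorphism in the next.
\end{proof}

\subsection{The slope is optimal}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $k=\bQ$. Write $C^{\mathrm{or}}$ and $Q$ for the algebra $C$ and the Hopf algebra $\Delta$ in the case $r=1$. By \cite[Theorem B]{GKRW}, we have $\nu(H(C^{\mathrm{or}}/\sigma)) \geq 0$ and $H_{3j,2j}(C^{\mathrm{or}}/\sigma) \neq 0$.

Apply Lemma \ref{lem:compare} to $C^{\mathrm{or}} \to \Omega Q$. In positive genus $K$ lies in bidegrees $(a,i)$ with $i>a$, where $\nu \geq 4$. So the homology of the cofibre has $\nu \geq 4$. It follows that $H_{3j,2j}(C^{\mathrm{or}}/\sigma)$ injects into $H_{3j,2j}(\Omega Q/\sigma)$, which is therefore non-zero.

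Now let $r$ be arbitrary. Forgetting the $\theta^r$-structure gives a map of Hopf algebras $\Delta \to Q$. By (\ref{eq:T}) it is the map on coinvariants induced by $\St_g \otimes k[\Theta_g] \to \St_g \otimes k$, so it is onto. Apply Lemmas \ref{lem:cobar} and \ref{lem:compare} to this quotient. As $H_{3j,2j}(\Omega Q/\sigma) \neq 0$, there are $i \geq a \geq 0$ with
$$K_{a,i} \otimes H_{3j-a,2j-i}(C/\sigma) \neq 0.$$
Proposition \ref{prop:odd} gives $\nu(H(C/\sigma)) \geq -2$, so $3i-2a \leq 2$. This forces $i=a \leq 2$, and $g=3j-a$ is as required.
\end{proof}

\section{Applications to framed mapping class groups}\label{sec:app}

For $b \geq 1$, the path component of $\cM^0(\Sigma_{g,b})$ containing a framing $\phi$ is a classifying space for the framed mapping class group $\Gamma^{\mathrm{fr}}(\Sigma_{g,b};\phi)$. Its stable homology is that of the basepoint component $\Omega^2_0Q(S^0)$ of $\Omega^2Q(S^0)$ \cite[\S 3]{RW14}. This space is rationally acyclic and has first homology $\pi_3^s \cong \bZ/24$. Theorem \ref{thm:B} therefore gives the following.

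\begin{cor}
For $b \geq 1$ and $3d \leq 2g-6$ there is an isomorphism
$$H_d(\Gamma^{\mathrm{fr}}(\Sigma_{g,b};\phi);\bZ) \cong H_d(\Omega^2_0Q(S^0);\bZ).$$
The rational homology of $\Gamma^{\mathrm{fr}}(\Sigma_{g,b};\phi)$ vanishes for $0<3d \leq 2g-4$, and its abelianisation is $\bZ/24$ for $g \geq 5$.
\end{cor}

\end{document}
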